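\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\scL}{\mathscr{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\gk}{\kappa}
\newcommand{\gl}{\lambda}
\newcommand{\go}{\omega}
\newcommand{\gs}{\sigma}
\newcommand{\gC}{\Gamma}
\newcommand{\es}{\varnothing}
\newcommand{\Pow}{\mathfrak{P}}
\newcommand{\Powi}{\mathfrak{P}_{\mathrm{inj}}}
\newcommand{\dnw}{\mathbin{\downarrow}}
\newcommand{\res}{\mathbin{\restriction}}
\newcommand{\sd}{\mathbin{\smallsetminus}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\{#1\mid#2\}}
\newcommand{\seq}[1]{\langle#1\rangle}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pr}{\mathrm{pr}}
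\newcommand{\Cev}{\mathbf{Cev}}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rng}{rng}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Fam}{Fam}
\DeclareMathOperator{\Part}{Part}
\DeclareMathOperator{\Str}{\mathbf{Str}}
\DeclareMathOperator{\Idc}{Id_c}
\DeclareMathOperator{\Conc}{Con_c}
\DeclareMathOperator{\rV}{V}
\DeclareMathOperator{\rK}{K}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Chain liftings and anti-elementarity]%
{From liftings along chains to\\ anti-elementary classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wehrung proved that the range of a functor~$\Phi$ is anti-elementary, thus not definable in any language~$\scL_{\infty\gl}$, if there is a non-commutative diagram~$\vec{D}$ such that~$\Phi\vec{D}$ has no lifting and all the diagrams~$\Phi\vec{D}^I$ commute.
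For infinite diagrams his argument relies on large cardinals.
We prove this principle in ZFC, for an optimal class of index posets.
For finite diagrams, and functors preserving finite products and directed colimits, we dispense with the powers~$\vec{D}^I$; if there is a strongly compact cardinal, this cannot be done for diagrams of size~$\aleph_1$.
For product-preserving functors we obtain a necessary and sufficient condition.
It follows, in ZFC, that the following classes are anti-elementary:
\begin{itemize}
\item the coordinatizable lattices with a large $4$-frame;
\item the semilattices of compact congruences of lattices;
\item the semilattices of finitely generated ideals, and the nonstable K${}_0$-monoids, of locally matricial algebras over a given field;
\item the Stone duals of real spectra of commutative unital rings;
\item the Stone duals of spectra of semisimple MV-algebras.
\end{itemize}
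\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:Intro}

This paper strengthens the main principle of Wehrung~\cite{NonElt} and settles several questions left open there.
Its subject is the following concept, in which~$\Powi(\gk)$ stands for the category of subsets of~$\gk$ with one-to-one maps.

\begin{definition}[Wehrung~\cite{NonElt}]
A pair $(\cC_0,\cC_1)$ of classes of objects of a category~$\cS$ is \emph{anti-elementary} if, for arbitrarily large regular cardinals~$\gl$, there are a cardinal $\gk>\gl$ and a functor $\gC\colon\Powi(\gk)\to\cS$, preserving $\gl$-directed colimits, with $\gC(\gl)\in\cC_0$ and $\gC(\gk)\notin\cC_1$.
A class~$\cC$ is anti-elementary if $(\cC,\cC)$ is.
\end{definition}

The property passes from a pair to every class lying between its two members.
For first-order structures, $\gC(\gl)$ and~$\gC(\gk)$ are $\scL_{\infty\gl}$-equivalent \cite[Proposition~4.5]{NonElt}, so an anti-elementary class has no axiomatization in any~$\scL_{\infty\gl}$.

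The principle of~\cite{NonElt} derives the anti-elementarity of the range of a functor $\Phi\colon\cA\to\cS$ from a non-commutative diagram~$\vec{D}$ in~$\cA$, indexed by an almost join-semilattice with zero, whose image~$\Phi\vec{D}$ has no commutative lifting.
It has three limitations.
\begin{itemize}
\item
The category~$\cA$ needs infinite products, and~$\Phi\vec{D}^I$ must commute for every set~$I$.
This leaves out, for instance, locally matricial algebras.
\item
Infinite diagrams are handled by infinite free sets, which are obtained from Erd\H{o}s cardinals.
The free set assumption of \cite[Theorem~15.9]{NonElt} implies that~$0^\sharp$ exists.
\item
The condition is only sufficient.
It never applies to a faithful functor.
\end{itemize}

We replace non-commutative diagrams by a weaker notion.
A \emph{chain lifting} of a commutative diagram~$\vec{S}$ in~$\cS$, indexed by a poset~$P$, lifts~$\vec{S}$ along each finite chain of~$P$, compatibly with end extensions of chains (Definition~\ref{D:ChLift}).
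Different chains may use different lifts of the same vertex.
Call~$P$ a \emph{local semilattice} if each of its principal ideals is a join-semilattice with a least element; every almost join-semilattice with zero has this property.
Apart from side conditions of the same kind as in~\cite{NonElt}, our main result (Theorem~\ref{T:Main}) reads as follows.

\begin{quote}\em
Let~$\vec{S}$ be an unliftable diagram, indexed by a local semilattice~$P$ of any size, which has a chain lifting.
Then the range of~$\Phi$ is anti-elementary, provably in ZFC, in each of the following cases:
\begin{enumerate}[\upshape(a)]
\item $P$ is finite and~$\Phi$ preserves finite products and directed colimits;
\item $\Phi$ preserves all products of vertices of the chain lifting;
\item $\vec{S}=\Phi\vec{D}$ where every~$\Phi\vec{D}^I$ commutes.
\end{enumerate}
\end{quote}

Case~(c) is the principle of~\cite{NonElt} without large cardinals, and Case~(a) involves no infinite product in~$\cA$.
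Three further results show how far the theorem can be improved.
\begin{itemize}
\item
Chain liftings are necessary (Theorem~\ref{T:Nec}).
For product-preserving functors on first-order classes, this gives a characterization of anti-elementarity, and a witness for one cardinal~$\gl$ above a L\"owenheim--Skolem bound yields witnesses for all large regular~$\gl$ (Theorem~\ref{T:Char}).
\item
The theorem fails for every poset that is not a local semilattice (Proposition~\ref{P:SharpP}).
\item
If there is a strongly compact cardinal, then~(a) fails for $P=[\go_1]^{<\go}$, and the condition on powers cannot be dropped from~(c) (Proposition~\ref{P:SharpPow}).
\end{itemize}

As applications, we prove in ZFC that the following classes are anti-elementary.
\begin{enumerate}[\upshape(1)]
\item
(Theorem~\ref{T:Coord}) \emph{The coordinatizable sectionally complemented modular lattices with a large $4$-frame.}
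This is proved in \cite[Corollary~15.10]{NonElt} from a proper class of Erd\H{o}s cardinals.
\item
(Theorem~\ref{T:CLP}) \emph{The semilattices of compact congruences of lattices.}
This sharpens the negative solution~\cite{CLP} of Dilworth's Congruence Lattice Problem, on which it relies.
\item
(Theorem~\ref{T:LocMat}) \emph{The semilattices of finitely generated ideals, and the nonstable $\mathrm{K}_0$-monoids, of locally matricial algebras.}
The first case is asked at the end of \cite[\S~13]{NonElt}.
\item
(Theorem~\ref{T:Real}) \emph{The Stone duals of real spectra.}
This is asked at the end of \cite[\S~12]{NonElt}.
Non-axiomatizability in~$\scL_{\infty\gl}$ is due to Mellor and Tressl~\cite{MelTre}.
\item
(Theorem~\ref{T:Arch}) \emph{The lattices of principal $\ell$-ideals of Archimedean $\ell$-groups with order-unit.}
This is asked in \cite[\S~12]{NonElt}.
It also gives a negative answer to Plo\v{s}\v{c}ica and Wehrung \cite[Problem~9.1]{PlWe}, which asks whether an $\scL_{\infty\infty}$ sentence defines that class.
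\end{enumerate}

Our framework descends from the condensates and the Condensate Lifting Lemma (CLL) of Gillibert and Wehrung~\cite{Larder}, as adapted in~\cite{NonElt}.
The category of families of Section~\ref{S:Cond} is suggested in \cite[Remark~6.8]{NonElt}, and the idea of following the chain of norms of a point, used in Section~\ref{S:Boost}, comes from the Uniformization Lemma \cite[Lemma~7.2]{NonElt}.
We add two ingredients.
For finite~$P$ we replace products by directed colimits of finite products.
For infinite~$P$ we observe that no infinite free set is needed: a coherent sequence of isomorphism types of finite free sets suffices, and Morley's method~\cite{Morley} provides one.

The sequel~\cite{PC} of~\cite{NonElt} goes in another direction.
It shows that several classes, among them classes arising from real spectra and from coordinatization, are not co-projective over~$\scL_{\infty\infty}$.
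We do not use its results.

\section{Notation and terminology}

We work in ZFC.
Categories are locally small.
Posets, index sets of products, and sorts of structures are nonempty.
Results of~\cite{NonElt} are numbered as in its arXiv version.

A set is \emph{$\gl$-small} if it has fewer than~$\gl$ elements, and~$[X]^{<\gl}$ is the set of $\gl$-small subsets of~$X$.
We write~$\gl^{+n}$ for the $n$th successor of~$\gl$.
In a poset~$P$ we set $P\dnw p=\setm{x}{x\leq p}$, and~$P$ is \emph{lower finite} if all these sets are finite.
If~$P$ is a local semilattice and $p\leq q$, then finite joins in $P\dnw p$, including the empty one, agree with those in $P\dnw q$.
The \emph{cube} is the powerset $\Pow[3]=\set{\es,1,2,3,12,13,23,123}$.

A functor is \emph{$\gl$-continuous} if it preserves $\gl$-directed colimits.
Its \emph{range} $\rng\Phi$ consists of the objects isomorphic to some~$\Phi(A)$.
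An object is \emph{weakly $\gl$-presentable} if every morphism from it to a $\gl$-directed colimit factors through a term of the colimit.

A \emph{diagram} is a functor $\vec{S}=(S_p,\gs_p^q\mid p\leq q\text{ in }P)$ on a poset.
A \emph{non-commutative diagram}~$\vec{D}$ consists of objects~$D_p$ and nonempty sets $\vec{D}(p,q)$ of morphisms $D_p\to D_q$, for $p\leq q$, containing the identities and closed under composition.
We say that \emph{$\Phi\vec{D}$ commutes} if~$\Phi$ is constant on each $\vec{D}(p,q)$.
We say that~$\vec{D}$ is \emph{$\Phi$-commutative} if, for all families $p_i\leq q_i$ ($i\in I$), the morphism $\Phi(\prod_id_i)$ is independent of the choice of the $d_i\in\vec{D}(p_i,q_i)$.
This is the condition that all~$\Phi\vec{D}^I$ commute.

We denote by~$\Conc$ and~$\Idc$ the functors giving the $(\vee,0)$-semilattice of finitely generated congruences of an algebra, respectively of finitely generated ideals of a ring or an $\ell$-group.
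The ideal generated by~$x$ is~$\seq{x}$.
Regular rings are regular in the sense of von~Neumann.

\section{Chain liftings and tests}\label{S:Tests}

\subsection{Statement of the main theorem}
Let~$\Ch P$ be the set of all nonempty finite chains of a poset~$P$, where $s\sqsubseteq t$ means that~$s$ is an initial segment of~$t$.
The map $\max\colon\Ch P\to P$ is isotone.

\begin{definition}\label{D:ChLift}
A \emph{chain lifting} of a $P$-indexed diagram~$\vec{S}$, with respect to $\Phi\colon\cA\to\cS$, is a $(\Ch P)$-indexed diagram~$\vec{A}$ in~$\cA$ such that $\Phi\vec{A}\cong\vec{S}\circ\max$.
\end{definition}

\begin{lemma}\label{L:NC2Ch}
If~$\vec{D}$ is a non-commutative diagram and~$\Phi\vec{D}$ commutes, then~$\Phi\vec{D}$ has a chain lifting with $A_t=D_{\max t}$ and with all arrows taken from~$\vec{D}$.
\end{lemma}

\begin{proof}
Choose $d_p^q\in\vec{D}(p,q)$ for $p<q$.
To $\set{p_0<\dots<p_m}\sqsubseteq\set{p_0<\dots<p_n}$ assign $d_{p_{n-1}}^{p_n}\circ\dots\circ d_{p_m}^{p_{m+1}}$.
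\end{proof}

As in \cite{Larder,NonElt}, unliftability is measured by a second functor~$\Psi$ and a class of ``double arrows''.
The next definition is modeled on the hypotheses of \cite[Lemma~11.2]{NonElt}.

\begin{definition}\label{D:Test}
Let~$\cS$ have directed colimits and let~$\vec{S}$ be a $P$-indexed diagram in~$\cS$.
A \emph{test} for~$\vec{S}$ consists of a functor $\Psi\colon\cB\to\cS$ and a subcategory of~$\cS$, whose morphisms are called \emph{double arrows} and written~$\Rightarrow$, such that:
\begin{enumerate}[\upshape(T1)]
\item
Isomorphisms, and directed colimits of double arrows in the arrow category of~$\cS$, are double arrows.
\item
There is a small full subcategory~$\cB^\dagger$ of~$\cB$ with the following properties.
Each~$\Psi(C)$, for $C\in\cB^\dagger$, is weakly $\gl$-presentable for some~$\gl$.
Given $\psi\colon\Psi(B)\Rightarrow S_p$, any finitely many monomorphisms from objects of~$\cB^\dagger$ to~$B$ factor through a monomorphism $\gamma\colon C\to B$ with $C\in\cB^\dagger$ and $\psi\circ\Psi(\gamma)$ a double arrow.
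\item
Either~$P$ is lower finite, or~$\cB$ has directed colimits and~$\Psi$ preserves them.
\end{enumerate}
The diagram~$\vec{S}$ \emph{passes} the test if there are a $P$-indexed diagram~$\vec{B}$ in~$\cB$ and a natural transformation $\Psi\vec{B}\to\vec{S}$ made of double arrows.
Otherwise it \emph{fails} the test.
We denote by $\rng^{\Rightarrow}\Psi$ the class of all~$S$ admitting a double arrow $\Psi(B)\Rightarrow S$ for some~$B$.
It contains $\rng\Psi$.
\end{definition}

\begin{theorem}\label{T:Main}
Let~$\cS$ have directed colimits, and let~$\vec{S}$ be a diagram in~$\cS$, indexed by a local semilattice~$P$, that fails a test with functor~$\Psi$.
Let $\Phi\colon\cA\to\cS$ send every projection of a product onto a factor to a double arrow.
Assume that for all large regular~$\gl$, the category~$\cA$ has colimits of $\gl$-indexed chains and~$\Phi$ preserves them.
Assume finally one of the following:
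\begin{enumerate}[\upshape(a)]
\item
$P$ is finite, $\vec{S}$ has a chain lifting~$\vec{A}$, and~$\cA$ has finite products and directed colimits, all preserved by~$\Phi$;
\item
$\vec{S}$ has a chain lifting~$\vec{A}$, $\cA$ has products, and~$\Phi$ preserves the products of families of vertices of~$\vec{A}$;
\item
$\cA$ has products and $\vec{S}=\Phi\vec{D}$ for a $\Phi$-commutative~$\vec{D}$.
\end{enumerate}
Then for every large enough regular~$\gl$ there are $\gk>\gl$ and a $\gl$-continuous functor $\gC\colon\Powi(\gk)\to\cS$ with $\gC(\gl)\in\rng\Phi$ and $\gC(\gk)\notin\rng^{\Rightarrow}\Psi$.
In particular, $(\rng\Phi,\rng^{\Rightarrow}\Psi)$ is anti-elementary.
If~$P$ is the cube, one can take $\gk=\gl^{+2}$.
\end{theorem}

The proof occupies Sections~\ref{S:Cond}--\ref{S:CLL}.

\subsection{First-order settings}
All the tests that we use have the following form.
Languages are finitary and may be many-sorted, and $\Str\Sigma$ is the category of $\Sigma$-structures with homomorphisms.

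\begin{definition}\label{D:Setting}
A \emph{first-order setting} consists of:
\begin{itemize}
\item
full, isomorphism-closed subcategories $\cB\subseteq\Str\Sigma'$ and $\cS\subseteq\Str\Sigma$, both closed under directed colimits, with~$\cB$ axiomatized by a first-order theory;
\item
a functor $\Psi\colon\cB\to\cS$ preserving directed colimits;
\item
a set~$\Theta$ of atomic $\Sigma$-formulas $\theta(\vec{x};\vec{y})$.
\end{itemize}
A \emph{cover} is a surjective homomorphism $f\colon M\to N$ such that, whenever $\theta\in\Theta$ and $N\models\theta(f\vec{a};\vec{d})$, there is~$\vec{b}$ with $f\vec{b}=\vec{d}$ and $M\models\theta(\vec{a};\vec{b})$.
A cardinal $\mu\geq\mu_0=\aleph_0+\card\Sigma+\card\Sigma'$ is \emph{suitable} if $\card C\leq\mu$ implies $\card\Psi(C)\leq\mu$.
\end{definition}

There are arbitrarily large suitable cardinals.
Indeed, let $\mu=\mu^{\mu_0}$ be infinite and bound $\card\Psi(C)$ for all~$C$ of size at most~$\mu_0$.
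A member of~$\cB$ of size at most~$\mu$ is a directed union of at most~$\mu$ elementary substructures of size at most~$\mu_0$, so~$\mu$ is suitable.

Fix a suitable~$\mu$ and let $B\in\cB$.
Call an elementary substructure~$C$ of~$B$ \emph{good} if $\card C\leq\mu$ and $\Psi(C)\to\Psi(B)$ is an embedding.
We then denote by~$\widehat{C}$ the range of that embedding.

\begin{lemma}\label{L:Setting}
The following hold in every first-order setting.
\begin{enumerate}[\upshape(1)]
\item
The union~$C$ of an increasing sequence $(C_n\mid n<\go)$ of good substructures is good, and $\widehat{C}=\bigcup_n\widehat{C}_n$.
\item
If $X\subseteq B$ and $Y\subseteq\Psi(B)$ have size at most~$\mu$, then $X\subseteq C$ and $Y\subseteq\widehat{C}$ for some good~$C$.
\item
With covers as double arrows, $\Psi$ is a test for every diagram in~$\cS$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) holds because~$\Psi$ preserves directed colimits.

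(2) The structure~$\Psi(B)$ is the $\mu^+$-directed colimit of the~$\Psi(C)$, for $C\preceq B$ of size at most~$\mu$.
Choose such a~$C_0\supseteq X$ with~$Y$ contained in the image of~$\Psi(C_0)$.
Given~$C_n$, choose such a $C_{n+1}\supseteq C_n$ so that every atomic formula with parameters from~$\Psi(C_n)$ that holds in~$\Psi(B)$ already holds in~$\Psi(C_{n+1})$.
Then $\bigcup_nC_n$ is as required.

(3) Covers are clearly closed under composition and satisfy~(T1), and~(T3) is assumed.
For~(T2), take a suitable~$\mu$ bounding all $\card S_p$, and let~$\cB^\dagger$ be a set of representatives of the members of~$\cB$ of size at most~$\mu$.
Their images under~$\Psi$ are $\mu^+$-presentable.
Let $\psi\colon\Psi(B)\to S_p$ be a cover.
By~(2), some good~$C_0$ contains the ranges of the given monomorphisms and satisfies $\psi[\widehat{C}_0]=S_p$.
Given~$C_n$, choose a good $C_{n+1}\supseteq C_n$ such that~$\widehat{C}_{n+1}$ contains a witness~$\vec{b}$ for each of the at most~$\mu$ instances $(\theta,\vec{a},\vec{d})$ of the definition of a cover with~$\vec{a}$ in~$\widehat{C}_n$.
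By~(1), $C=\bigcup_nC_n$ is good and~$\psi$ restricts to a cover on $\widehat{C}\cong\Psi(C)$.
\end{proof}

\section{Condensates over families}\label{S:Cond}

\subsection{Extending a diagram to families}
For a poset~$Q$, the objects of the category $\Fam Q$ are the pairs $(I,\nu)$ with~$I$ a nonempty set and $\nu\colon I\to Q$.
A morphism $(I,\nu)\to(J,\nu')$ is a map $g\colon J\to I$ with $\nu\circ g\leq\nu'$.
We identify $q\in Q$ with the one-point family with value~$q$.
If $\nu(i)\leq q$, the map with value~$i$ is a morphism $\ev_{i,q}\colon(I,\nu)\to q$.
Composition with~$\max$ defines a functor $\max_*\colon\Fam\Ch P\to\Fam P$.

\begin{lemma}\label{L:Ext}
Under the assumptions of Theorem~\textup{\ref{T:Main}}, there are functors $E\colon\Fam P\to\cS$ and $E'\colon\Fam\Ch P\to\cA$ such that:
\begin{enumerate}[\upshape(E1)]
\item the restriction of~$E$ to~$P$ is~$\vec{S}$;
\item every $E(\ev_{i,\nu(i)})$ is a double arrow;
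\item $\Phi\circ E'\cong E\circ\max_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a $Q$-indexed diagram $\vec{X}=(X_p,\xi_p^q)$, set $\Pi\vec{X}(I,\nu)=\prod_{i\in I}X_{\nu(i)}$.
This is a functor on the families for which the product exists: $g\colon(I,\nu)\to(J,\nu')$ is sent to the morphism with components $\xi_{\nu g(j)}^{\nu'(j)}\circ\pr_{g(j)}$.
Observe that every $\nu\colon I\to P$ equals $\max\circ\,\tau$ for $\tau(i)=\set{\nu(i)}$.

\emph{Case}~(b).
Take $E'=\Pi\vec{A}$.
Since~$\Phi$ preserves the products involved, $E=\Pi\vec{S}$ is defined everywhere and~(E3) holds.

\emph{Case}~(c).
Take $E'=\Pi\vec{A}$ with~$\vec{A}$ given by Lemma~\ref{L:NC2Ch}, and $E(I,\nu)=\Phi(\prod_iD_{\nu(i)})$.
Set $E(g)=\Phi(h)$, where~$h$ has components $d_j\circ\pr_{g(j)}$ for arbitrary $d_j\in\vec{D}(\nu g(j),\nu'(j))$.
We have $h=(\prod_jd_j)\circ k$ with~$k$ independent of the~$d_j$, so~$E(g)$ is well defined by $\Phi$-commutativity.
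Identities and composites of such morphisms~$h$ have the same form, so~$E$ is a functor.
The arrows of~$\vec{A}$ belong to~$\vec{D}$, whence~(E3).

\emph{Case}~(a).
Let~$Q$ be finite and $(I,\nu)\in\Fam Q$.
The set $\Part(I,\nu)$ of all finite partitions of~$I$ on whose blocks~$\nu$ is constant is nonempty and directed under refinement.
Each member~$\cP$ is a finite family, indexed by its blocks, and a refinement is a morphism of families.
Define the \emph{bounded product}
\[
\Pi^{\mathrm{b}}\vec{X}(I,\nu)=\varinjlim\bigl(\Pi\vec{X}(\cP)\mid\cP\in\Part(I,\nu)\bigr)\,.
\]
Let $g\colon(I,\nu)\to(J,\nu')$ and $\cP\in\Part(I,\nu)$.
For all fine enough $\cP'\in\Part(J,\nu')$, the map~$g$ sends each block of~$\cP'$ into a block of~$\cP$, and so induces a morphism $\cP\to\cP'$.
These morphisms are compatible with refinement and composition, so~$\Pi^{\mathrm{b}}\vec{X}$ is a functor.
Both~$P$ and~$\Ch P$ are finite, so we may take $E'=\Pi^{\mathrm{b}}\vec{A}$ and $E=\Pi^{\mathrm{b}}\vec{S}$.
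The functor~$\Phi$ preserves finite products and directed colimits, and $\Part(I,\tau)$ is cofinal in $\Part(I,\max\circ\,\tau)$.
This gives~(E3).

In all cases~(E1) is clear.
By~(E3), $E(\ev_{i,\nu(i)})$ is isomorphic to $\Phi E'(\ev_{i,\tau(i)})$.
Now $E'(\ev_{i,\tau(i)})$ is a product projection in Cases~(b) and~(c), and a directed colimit of product projections in Case~(a).
Hence~(E2) follows from the assumptions on~$\Phi$ and from~(T1).
\end{proof}

\subsection{The functor $\gC$}
Let~$P$ be a local semilattice.
For a set~$V$, let~$Z(V)$ be the set of all pairs $z=(a,x)$ such that $a\in P$, $x$ is a map from a finite subset of~$V$ to $P\dnw a$, and~$a$ is the join of~$\rng x$ in $P\dnw a$.
This is a variant of the poset~$P\seq{V}$ of~\cite{Larder}, with the direction of the partial maps reversed.
We call $|z|=a$ the \emph{norm} and $\supp z=\dom x$ the \emph{support} of~$z$.
The set~$Z(V)$ contains $(a,\es)$ for each minimal~$a$, so, with its norm, it is an object of~$\Fam P$.

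A one-to-one map $f\colon W\to V$ defines a map
\[
Z(V)\to Z(W)\,,\quad(a,x)\mapsto(b,x\circ f)\,,
\quad\text{where }b=\bigvee\rng(x\circ f)\text{ in }P\dnw a\,.
\]
This map does not increase norms, so it is a morphism from~$Z(W)$ to~$Z(V)$ in~$\Fam P$.
Since joins in $P\dnw b$ and in $P\dnw a$ agree, $Z$ is a functor from sets with one-to-one maps to~$\Fam P$.
If~$f$ is an inclusion we write $z\res W$ for the image of~$z$.

We order~$Z(V)$ by letting $y\leq z$ if $y=z\res W$ for some~$W$.
The elements below~$z$ correspond to the subsets of~$\supp z$, so~$Z(V)$ is lower finite.
For $W\subseteq V$, the set~$Z(W)$ is a lower subset of~$Z(V)$, and a bijection $V\to V'$ induces a norm-preserving isomorphism of posets $Z(V)\to Z(V')$.

Now let $E\colon\Fam P\to\cS$ satisfy~(E1) and~(E2), let~$\gl$ be regular, and let $\gk>\gl$.
Define a functor $\gC\colon\Powi(\gk)\to\cS$ by
\begin{equation}\label{Eq:Gamma}
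\gC(U)=\varinjlim\bigl(EZ(V)\mid V\in[U]^{<\gl}\bigr)\,.
\end{equation}
A $\gl$-directed colimit in~$\Powi(\gk)$ is, up to isomorphism, a $\gl$-directed union $U=\bigcup_iU_i$, and then $[U]^{<\gl}=\bigcup_i[U_i]^{<\gl}$.
Therefore \emph{$\gC$ is $\gl$-continuous}.
Denote by $\iota_V\colon EZ(V)\to\gC(\gk)$ the limiting morphisms.

\begin{lemma}\label{L:Proj}
There are double arrows $\pi_z\colon\gC(\gk)\Rightarrow S_{|z|}$, for $z\in Z(\gk)$, such that
$\pi_z\circ\iota_V=\gs_{|y|}^{|z|}\circ\pi_y\circ\iota_V$
whenever $y\leq z$, $V\in[\gk]^{<\gl}$, and $V\cap\supp z\subseteq\supp y$.
\end{lemma}

\begin{proof}
The morphisms $E(\ev_{z\res V,|z|})\colon EZ(V)\to S_{|z|}$ form a cocone, which defines~$\pi_z$.
For $V\supseteq\supp z$ they are double arrows by~(E2), hence so is~$\pi_z$ by~(T1).
Under the stated conditions $z\res V=y\res V$, so both sides of the equation equal $E(\ev_{y\res V,|z|})$.
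\end{proof}

\section{Boosting along chains}\label{S:Boost}

The following is our form of the Boosting Lemma \cite[Lemma~7.3]{NonElt}.

\begin{lemma}\label{L:Boost}
Assume~\textup{(E3)}.
If~$\cA$ has colimits of $\gl$-indexed chains and~$\Phi$ preserves them, then $\gC(\gl)\cong\Phi(A)$, where~$A$ is the colimit of a $\gl$-indexed chain of values of~$E'$.
\end{lemma}

\begin{proof}
For an ordinal $\xi<\gl$ and $z\in Z(\xi)$, set
\[
\tau_\xi(z)=\bigl\{\,|z\res\eta|\ \big|\ \eta\leq\xi\,\bigr\}\,.
\]
The map $\eta\mapsto|z\res\eta|$ is isotone, and it has finite range because~$\supp z$ is finite.
Hence $\tau_\xi(z)\in\Ch P$, $\max\tau_\xi(z)=|z|$, and $\tau_\eta(z\res\eta)\sqsubseteq\tau_\xi(z)$ for $\eta\leq\xi$.
So the restriction maps make $((Z(\xi),\tau_\xi)\mid\xi<\gl)$ a chain in $\Fam\Ch P$, whose image under~$\max_*$ is the chain $(Z(\xi)\mid\xi<\gl)$.
Since~$\gl$ is regular, the ordinals below~$\gl$ are cofinal in~$[\gl]^{<\gl}$.
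Therefore
\[
\gC(\gl)\cong\varinjlim_{\xi<\gl}EZ(\xi)
\cong\varinjlim_{\xi<\gl}\Phi E'(Z(\xi),\tau_\xi)
\cong\Phi\Bigl(\varinjlim_{\xi<\gl}E'(Z(\xi),\tau_\xi)\Bigr)\,.\qedhere
\]
\end{proof}

\section{CLL without large cardinals}\label{S:CLL}

We use two classical theorems (cf.~\cite{EHMR}).
The first is the Erd\H{o}s--Rado Theorem, in the form $\beth_{\alpha+n}^+\to(\beth_\alpha^+)^{n+1}_{\beth_\alpha}$.
The second is Kuratowski's Free Set Theorem: if $n\geq1$, $\card H\geq\gl^{+(n-1)}$, and~$F$ is an isotone map from~$[H]^{<\go}$ to $\gl$-small sets, then~$H$ has an $n$-element subset~$s$ which is \emph{free}, meaning that $F(t)\cap s\subseteq t$ for all $t\subseteq s$.

The next lemma is the combinatorial core of Morley's omitting types theorem~\cite{Morley}.

\begin{lemma}\label{L:Morley}
Let~$\rho$ be an infinite cardinal, let $\gk=\beth_{\rho^+}$, and let~$c$ be a map on~$[\gk]^{<\go}$ with at most~$\rho$ values.
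There is a sequence $(c_n\mid n<\go)$ such that for all $n<\go$ and $\alpha<\rho^+$, some $H\subseteq\gk$ of size at least~$\beth_\alpha$ satisfies $c(s)=c_{\card s}$ for all $s\subseteq H$ with $\card s\leq n$.
\end{lemma}

\begin{proof}
Set $c_0=c(\es)$, and suppose that $c_0,\dots,c_n$ work for~$n$.
For $\rho\leq\alpha<\rho^+$, take a set of size at least~$\beth_{\alpha+\go}$ witnessing this.
By the Erd\H{o}s--Rado Theorem, it has a subset of size~$\beth_\alpha$ on whose $(n+1)$-element subsets~$c$ has a constant value~$d_\alpha$.
Some value~$c_{n+1}$ equals~$d_\alpha$ for cofinally many $\alpha<\rho^+$.
\end{proof}

Following~\cite{Larder}, $(\gk,{<}\gl)\leadsto P$ means, for lower finite~$P$, that each $F\colon[\gk]^{<\go}\to[\gk]^{<\gl}$ admits a one-to-one $f\colon P\to\gk$ with $F(f[P\dnw p])\cap f[P\dnw q]\subseteq f[P\dnw p]$ for all $p<q$.
We use this relation only to keep the bounds of~\cite{NonElt} when it happens to hold.

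\begin{lemma}[CLL in ZFC]\label{L:CLL}
Let~$\vec{S}$ be indexed by a local semilattice~$P$, fix a test for~$\vec{S}$, and let~$E$ satisfy~\textup{(E1)} and~\textup{(E2)}.
Let $\gl>\aleph_0+\card P$ be a regular cardinal such that all~$\Psi(C)$, for $C\in\cB^\dagger$, are weakly $\gl$-presentable.
Then there is $\gk>\gl$ such that, with~$\gC$ given by~\eqref{Eq:Gamma}, $\gC(\gk)\in\rng^{\Rightarrow}\Psi$ implies that~$\vec{S}$ passes the test.
If~$P$ is lower finite, any $\gk>\gl$ with $(\gk,{<}\gl)\leadsto P$ will do.
\end{lemma}

\begin{proof}
A \emph{pattern} on a set~$V$ is a $Z(V)$-indexed diagram $(C_y,\gamma_y^z)$ in~$\cB^\dagger$ together with double arrows $\chi_z\colon\Psi(C_z)\Rightarrow S_{|z|}$.
It is \emph{natural} if
\begin{equation}\label{Eq:Nat}
\chi_z\circ\Psi(\gamma_y^z)=\gs_{|y|}^{|z|}\circ\chi_y
\end{equation}
for all $y\leq z$.
Patterns can be restricted to subsets and transported along bijections.
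Since~$\cB^\dagger$ is small, the patterns on the natural numbers $n=\set{0,\dots,n-1}$ form a set.
Let $\rho\geq\gl$ bound its cardinality and set $\gk=\beth_{\rho^+}$.
Suppose that $\chi\colon\Psi(B)\Rightarrow\gC(\gk)$.

\smallskip
\emph{Step 1: a pattern on~$\gk$.}
Since~$Z(\gk)$ is lower finite, (T2) lets us choose, by induction on $\card\supp z$, monomorphisms $\gamma_z\colon C_z\to B$ with $C_z\in\cB^\dagger$ such that
\[
\chi_z=\pi_z\circ\chi\circ\Psi(\gamma_z)
\]
is a double arrow and~$\gamma_y$ factors as $\gamma_z\circ\gamma_y^z$ for all $y\leq z$.
The~$\gamma_y^z$ are unique, so they form a diagram, and we have a pattern on~$\gk$.

By weak presentability, $\chi\circ\Psi(\gamma_y)$ factors through~$\iota_{V_y}$ for some $V_y\in[\gk]^{<\gl}$.
The two sides of~\eqref{Eq:Nat} are the composites of $\chi\circ\Psi(\gamma_y)$ with~$\pi_z$ and with $\gs_{|y|}^{|z|}\circ\pi_y$.
So Lemma~\ref{L:Proj} gives
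\begin{equation}\label{Eq:Free}
\text{\eqref{Eq:Nat} holds whenever }y\leq z\text{ and }V_y\cap\supp z\subseteq\supp y\,.
\end{equation}
For finite $s\subseteq\gk$ set $F(s)=\bigcup\setm{V_y}{y\in Z(s)}$.
The map~$F$ is isotone, and~$F(s)$ is $\gl$-small because~$Z(s)$ is.
By~\eqref{Eq:Free}, our pattern is natural on every finite free set.

\smallskip
\emph{Step 2: a coherent sequence of natural patterns.}
For an $n$-element $s\subseteq\gk$, let~$c(s)$ be the pattern on~$n$ obtained by restricting to~$s$ and transporting along the increasing bijection.
Let $(c_n\mid n<\go)$ be given by Lemma~\ref{L:Morley}.
For $n\geq1$, take~$H$ as in that lemma with $\card H\geq\beth_{\rho+\go}\geq\gl^{+n}$, and an $n$-element free subset~$s$ of~$H$.
Then $c_n=c(s)$ is natural, and $c(t)=c_m$ for every $m$-element $t\subseteq s$.
Hence the restriction of~$c_n$ to any $m$-element subset of~$n$, transported along the increasing bijection, is~$c_m$.

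\smallskip
\emph{Step 3: the lifting.}
Fix any total order on the set~$P$.
Transport~$c_n$ to each $n$-element subset of~$P$ along the increasing bijection.
By Step~2 these patterns are compatible with restriction.
Since~$Z(P)$ is the directed union of the~$Z(s)$ for finite~$s$, they define a natural pattern $(C'_y,\gamma'^{\,z}_y,\chi'_z)$ on the set~$P$.

For $p\in P$ set $K_p=\setm{(a,\id_s)\in Z(P)}{a\leq p}$.
This poset is isomorphic to $[P\dnw p]^{<\go}$, so it is directed.
Its elements with $p\in s$ are cofinal and have norm~$p$.
Thus~$S_p$ is the colimit of $(S_{|z|}\mid z\in K_p)$, with limiting morphisms~$\gs_{|z|}^p$.
Set $B_p=\varinjlim(C'_z\mid z\in K_p)$.
By~(T3) this colimit exists and is preserved by~$\Psi$; note that~$K_p$ has a largest element if~$P$ is lower finite.
By~(T1), the colimit of the~$\chi'_z$, for $z\in K_p$, is a double arrow $\psi_p\colon\Psi(B_p)\Rightarrow S_p$.

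For $p\leq q$, the inclusion $K_p\subseteq K_q$ induces $\beta_p^q\colon B_p\to B_q$, and these morphisms form a diagram.
On~$\Psi(C'_z)$, for $z\in K_p$, both $\psi_q\circ\Psi(\beta_p^q)$ and $\gs_p^q\circ\psi_p$ restrict to $\gs_{|z|}^q\circ\chi'_z$, so they are equal.
Hence~$\vec{S}$ passes the test.

\smallskip
For the last assertion, note that Step~1 works for any $\gk>\gl$.
Let~$f$ be given for~$F$ by $(\gk,{<}\gl)\leadsto P$, and set $z_p=(p,f^{-1}\res f[P\dnw p])$.
The map $p\mapsto z_p$ is isotone, and by~\eqref{Eq:Free} the~$\chi_{z_p}$ form a natural transformation to~$\vec{S}$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{T:Main}}]
Take~$E$ and~$E'$ from Lemma~\ref{L:Ext}, a large regular~$\gl$, the cardinal~$\gk$ from Lemma~\ref{L:CLL}, and~$\gC$ from~\eqref{Eq:Gamma}.
Then $\gC(\gl)\in\rng\Phi$ by Lemma~\ref{L:Boost}, and $\gC(\gk)\notin\rng^{\Rightarrow}\Psi$ by Lemma~\ref{L:CLL}.
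Finally, $(\gl^{+2},{<}\gl)\leadsto\Pow[3]$ by \cite[Proposition~4.7]{GilWeh}, the cube having order-dimension~$3$.
\end{proof}

\section{The converse}\label{S:Conv}

In this section we fix a first-order setting and a suitable cardinal~$\mu$.
Chain liftings are taken with respect to~$\Psi$.

Let~$\gl$ be regular, let $\gk>\gl$, and let $\gC\colon\Powi(\gk)\to\cS$ be any $\gl$-continuous functor.
A \emph{condition} is a one-to-one map $g\colon V\to\gl$ with $V\in[\gk]^{<\gl}$.
Denote by $\iota_V\colon\gC(V)\to\gC(\gk)$ the morphism induced by the inclusion.

\begin{lemma}\label{L:BF}
For every condition $g\colon V\to\gl$ there is a unique embedding $g_*\colon\rng\iota_V\to\gC(\gl)$ with $g_*\circ\iota_V=\gC(g)$.
If $g\subseteq h$ then $g_*\subseteq h_*$.
For all $\gl$-small $X\subseteq\gC(\gk)$ and $Y\subseteq\gC(\gl)$, every condition extends to a condition~$h$ with $X\subseteq\dom h_*$ and $Y\subseteq\rng h_*$.
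\end{lemma}

\begin{proof}
Let $f\colon V\to U$ and $f'\colon V\to U'$ be one-to-one, with $U,U'\in\set{\gl,\gk}$, and let~$\vec{m}$ be a tuple in~$\gC(V)$.
By $\gl$-continuity, an atomic formula satisfied by $\gC(f)\vec{m}$ is already satisfied by the image of~$\vec{m}$ in~$\gC(W)$, for some $\gl$-small~$W$ with $f[V]\subseteq W\subseteq U$.
There is a one-to-one $k\colon W\to U'$ with $k\circ f=f'$, so the formula is satisfied by $\gC(f')\vec{m}$.
This proves the first assertion, and the second is clear.
Finally, $X$ and~$Y$ lie in the images of~$\gC(W)$ and~$\gC(W')$ for some $\gl$-small $W\subseteq\gk$ and $W'\subseteq\gl$.
Extend the given condition so that its domain contains~$W$ and its range contains~$W'$.
\end{proof}

\begin{theorem}\label{T:Nec}
If $\gl>\mu$ and $\gC(\gl)\in\rng\Psi$, then~$\gC(\gk)$ is the colimit of a diagram, indexed by a lattice of the form~$[\Omega]^{<\go}$, which has a chain lifting.
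\end{theorem}

\begin{proof}
We may assume that $\gC(\gl)=\Psi(B)$.
Let~$\Omega$ be the universe of~$\gC(\gk)$ and $P=[\Omega]^{<\go}$.
By induction on~$\card p$ we construct a set~$N_p$ of size at most~$\mu$ with $p\subseteq N_p\subseteq\Omega$ and, for each of the finitely many $t\in\Ch P$ with $\max t=p$, a condition~$g_t$ and a good substructure~$C_t$ of~$B$.
We require that~$N_p$ increase with~$p$, that~$g_t$ and~$C_t$ increase with~$t$, and that~$(g_t)_*$ map~$N_p$ onto~$\widehat{C}_t$.

Fix~$p$ and let~$t$ range over the chains with maximum~$p$.
Set $N^0=p\cup\bigcup_{q\subsetneq p}N_q$.
Let~$g_t^0$ and~$C_t^0$ be the data attached to $t\setminus\set{p}$, or be empty if $t=\set{p}$.
Given stage~$k$, use Lemmas~\ref{L:BF} and~\ref{L:Setting}(2) as follows, for each~$t$.
Extend~$g_t^k$ to a condition~$h$ with $N^k\subseteq\dom h_*$.
Choose a good $C_t^{k+1}\supseteq C_t^k$ with $h_*[N^k]\subseteq\widehat{C}_t^{k+1}$.
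Extend~$h$ to a condition~$g_t^{k+1}$ with $\widehat{C}_t^{k+1}\subseteq\rng(g_t^{k+1})_*$.
Then set
\[
N^{k+1}=\bigcup\nolimits_t(g_t^{k+1})_*^{-1}\bigl[\widehat{C}_t^{k+1}\bigr]\supseteq N^k\,.
\]
Let~$N_p$, $g_t$, $C_t$ be the unions over $k<\go$.
Each~$g_t$ is a condition because~$\gl$ is regular and uncountable, and the requirements hold by Lemma~\ref{L:Setting}(1).

Each~$N_p$ is a substructure of~$\gC(\gk)$, being the preimage of a substructure under an embedding, and~$\gC(\gk)$ is the directed union of the~$N_p$.
The isomorphisms $\Psi(C_t)\cong\widehat{C}_t\cong N_{\max t}$ are natural in~$t$, because the~$g_t$ increase.
Hence the~$C_t$, with the inclusion maps, form a chain lifting.
\end{proof}

\begin{theorem}\label{T:Char}
Assume that~$\cB$ has products, that~$\Psi$ preserves them and sends their projections to covers, and that $\rng^{\Rightarrow}\Psi=\rng\Psi$.
The following are equivalent:
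\begin{enumerate}[\upshape(i)]
\item
$\rng\Psi$ is anti-elementary.
\item
For some regular $\gl>\mu$ and some $\gk>\gl$, there is a $\gl$-continuous functor $\gC\colon\Powi(\gk)\to\cS$ with $\gC(\gl)\in\rng\Psi$ and $\gC(\gk)\notin\rng\Psi$.
\item
Some diagram indexed by a lattice~$[\Omega]^{<\go}$ has a chain lifting and has its colimit outside $\rng\Psi$.
\item
Some diagram indexed by a local semilattice has a chain lifting and fails the test.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii) is trivial and (ii)$\Rightarrow$(iii) is Theorem~\ref{T:Nec}.
If a directed diagram passes the test, then its colimit belongs to $\rng^{\Rightarrow}\Psi$ by~(T1); this gives (iii)$\Rightarrow$(iv).
Finally, (iv)$\Rightarrow$(i) is Theorem~\ref{T:Main}(b) with $\Phi=\Psi$.
\end{proof}

\section{Sharpness of the hypotheses}\label{S:Sharp}

We first show that the class of index posets cannot be enlarged.
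That a well-behaved functor can lift all objects without lifting all diagrams over finite posets is shown in~\cite{PC}.

\begin{proposition}\label{P:SharpP}
Let~$P$ be a poset which is not a local semilattice.
There are a functor $\Phi=\Psi$ with elementary range and a $P$-indexed diagram that satisfy all the other assumptions of Theorem~\textup{\ref{T:Main}(b)}, and those of~\textup{(a)} if~$P$ is finite.
\end{proposition}

\begin{proof}
Let~$\cB$ consist of the posets with a constant~$o$ and a binary operation~$*$ such that $x,y\leq x*y$.
Let~$\Psi$ be the forgetful functor to posets and let $\Theta=\es$.
Then~$\Psi$ preserves products and directed colimits, and its range is the elementary class of directed posets.
Let $S_p=P\dnw p$, with the inclusion maps.
We obtain a chain lifting by equipping $P\dnw\max t$ with $o=\min t$, and with $x*y$ the least element of~$t$ above~$x$ and~$y$.

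Suppose that $\vec{\chi}\colon\Psi\vec{B}\to\vec{S}$ is natural and surjective, and let $e\in P$.
Then $\chi_e(o)=\chi_p(o)\leq p$ for all $p\leq e$, so $P\dnw e$ has a least element.
For $x,y\leq e$, pick $u\in B_x$ and $v\in B_y$ with $\chi_x(u)=x$ and $\chi_y(v)=y$, and denote their images by the same letters.
Then $\chi_e(u*v)\geq x,y$, and $\chi_e(u*v)=\chi_p(u*v)\leq p$ whenever $x,y\leq p\leq e$.
So~$P$ is a local semilattice, a contradiction.
\end{proof}

One would like to merge the three cases of Theorem~\ref{T:Main} by allowing any local semilattice in~(a).
Unless strongly compact cardinals are inconsistent, this cannot be done in ZFC, even for diagrams of the form~$\Phi\vec{D}$.

\begin{proposition}\label{P:SharpPow}
There are a first-order setting and a non-commutative diagram~$\vec{D}$ in~$\cB$, indexed by~$[\go_1]^{<\go}$, such that:
\begin{enumerate}[\upshape(1)]
\item $\cB$ has all products, and~$\Psi$ preserves finite products and sends product projections to covers;
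\item $\Psi\vec{D}$ commutes and fails the test;
\item if there is a strongly compact cardinal, then $\rng\Psi$ is not anti-elementary.
\end{enumerate}
\end{proposition}

\begin{proof}
An object of~$\cB$ has two sorts, a meet-semilattice~$M$ with zero and a set~$X$.
It carries equivalence relations $\sim_0\subseteq\sim_1\subseteq\cdots$ on~$X$ and relations $R_{i,0}\subseteq R_{i,1}\subseteq\cdots\subseteq X\times M$, for $i<\go_1$, subject to the universal Horn axioms
\begin{gather*}
R_{i,n}(x,0)\,,\qquad\bigl(R_{i,n}(x,a)\text{ and }x\sim_nx'\bigr)\Rightarrow R_{i,n}(x',a)\,,\\
\bigl(R_{i_k,n}(x,a_k)\text{ for all }k\leq n\bigr)\Rightarrow a_0\wedge\dots\wedge a_n=0
\qquad(i_0,\dots,i_n\text{ distinct})\,.
\end{gather*}
The functor~$\Psi$ sends it to $(M,Y,(R_i)_{i<\go_1})$, where~$Y$ is the quotient of~$X$ by the union of the~$\sim_n$, and $R_i([x],a)$ holds if $R_{i,n}(x,a)$ for some~$n$.
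Let~$\cS$ consist of all structures in that language, and let~$\Theta$ consist of the formulas $R_i(y;a)$.
The functor~$\Psi$ preserves directed colimits.
It preserves finite products because the relations increase with~$n$.
The axiom $R_{i,n}(x,0)$ shows that it sends projections to covers.
This proves~(1).

(2) Let~$G$ be the group of finitely supported permutations of~$\go$.
Let $g\sim_nh$ if~$hg^{-1}$ fixes all $k\geq n$.
For each finite $p\subseteq\go_1$ choose a one-to-one $e_p\colon p\to\go$.
Let~$D_p$ have sorts~$\set{0,1}$ and~$G$, where $R_{i,n}(g,1)$ holds if $i\in p$ and $ge_p(i)<n$.
The axioms hold, the last one because~$ge_p$ is one-to-one.
For $p\subseteq q$, let $\vec{D}(p,q)$ consist of the maps $(\id,g\mapsto gs)$, where $s\in G$ and~$se_q$ extends~$e_p$.
These are homomorphisms, and they form a non-commutative diagram.
The second sort of~$\Psi(D_p)$ is a singleton, so~$\Psi\vec{D}$ commutes.

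Suppose that $\vec{\chi}\colon\Psi\vec{B}\to\Psi\vec{D}$ is natural and consists of covers.
Pick~$x$ in the second sort of~$B_\es$; we denote elements and their images by the same letters.
For each~$i$ there are $a_i\in B_{\set{i}}$ and~$n_i$ with $\chi_{\set{i}}(a_i)=1$ and $R_{i,n_i}(x,a_i)$.
Some~$n$ equals~$n_i$ for all~$i$ in an $(n+1)$-element set~$p$.
Then $\bigwedge_{i\in p}a_i$ is zero in~$B_p$, while~$\chi_p$ sends it to~$1$, a contradiction.

(3) A structure $(M,Y,(R_i))$, in which~$M$ is a meet-semilattice with zero and all $R_i(y,0)$ hold, belongs to $\rng\Psi$ if and only if each $y\in Y$ has a \emph{labeling}.
By this we mean a map $\ell\colon\setm{(i,a)}{R_i(y,a)}\to\go$ such that $a_0\wedge\dots\wedge a_n=0$ whenever $i_0,\dots,i_n$ are distinct and all $\ell(i_k,a_k)\leq n$.
Indeed, for $y=[x]$ take the least~$n$ with $R_{i,n}(x,a)$.
Conversely, take $X=Y$, let each~$\sim_n$ be equality, and let $R_{i,n}(y,a)$ mean that $a=0$ or $\ell(i,a)\leq n$.
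In particular, $\rng\Psi$ is closed under substructures.

Let~$\delta$ be strongly compact, let $\gl\geq\delta$ be regular, and let~$\gC$ be $\gl$-continuous with $\gC(\gl)\in\rng\Psi$.
By Lemma~\ref{L:BF}, all $\delta$-small substructures of $\gC(\gk)=(M,Y,(R_i))$ belong to $\rng\Psi$.
Let $y\in Y$.
For $W\in[M]^{<\delta}$ choose a labeling~$\ell_W$ of~$y$ in the substructure generated by $W\cup\set{y}$.
Take a fine $\delta$-complete ultrafilter on~$[M]^{<\delta}$, and let $\ell(i,a)$ be the value of $\ell_W(i,a)$ for almost all~$W$.
Then~$\ell$ is a labeling of~$y$.
Hence $\gC(\gk)\in\rng\Psi$.
\end{proof}

\section{Coordinatizable lattices and congruence lattices}

For a regular ring~$R$, let~$\LL(R)$ be the lattice of its principal right ideals.
A lattice is \emph{coordinatizable} if it is isomorphic to some~$\LL(R)$.
For large $4$-frames we refer to \cite[\S~15.1]{NonElt}.

\begin{theorem}\label{T:Coord}
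The class of all coordinatizable sectionally complemented modular lattices with a large $4$-frame is anti-elementary.
\end{theorem}

\begin{proof}
The following facts are established in ZFC in \cite[\S\S~15.2, 15.3]{NonElt}.
There is a category~$\cA$ of regular rings with distinguished $4\times4$ matrix units, having products and directed colimits, on which $\Phi=\LL$ preserves directed colimits and takes as values lattices with a large $4$-frame.
There is a $\Phi$-commutative diagram~$\vec{D}$ in~$\cA$ indexed by the chain~$\go_1$.
No diagram~$\vec{B}$ of regular rings admits a surjective natural transformation $\LL\vec{B}\to\Phi\vec{D}$; this rests on \cite[Lemma~7.4]{NonCoord} and is recalled in the proof of \cite[Lemma~15.8]{NonElt}.

Thus~$\Phi\vec{D}$ fails the test given by the first-order setting with~$\cB$ the regular rings, $\cS$ the lattices with zero, $\Psi=\LL$, and $\Theta=\es$.
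The functor~$\Phi$ sends projections to surjections, and~$\go_1$ is a local semilattice.
Apply Theorem~\ref{T:Main}(c).
\end{proof}

In the category of $(\vee,0)$-semilattices we shall use
\[
\Theta_\vee=\set{\theta(x_0,x_1;y)}\,,\quad\text{where }\theta\text{ is }x_0\leq x_1\vee y\,.
\]
Each projection $S\times T\to S$ is a cover.
Each cover~$f$ is \emph{weakly distributive}: if $f(a)\leq d_0\vee d_1$, then $a\leq b_0\vee b_1$ for some~$b_i$ with $f(b_i)=d_i$.
Moreover, $f(a)\leq f(b)$ holds if and only if $a\leq b\vee x$ for some $x\in f^{-1}\set{0}$.
Hence a cover $f\colon\Conc L\to S$ induces an isomorphism $\Conc(L/\vartheta)\cong S$, where~$\vartheta$ is the join of $f^{-1}\set{0}$.

\begin{theorem}\label{T:CLP}
Let~$\cC$ be any class of lattices containing all complemented modular lattices.
Then the class of all isomorphic copies of $\Conc L$, for $L\in\cC$, is anti-elementary.
\end{theorem}

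\begin{proof}
By~\cite{CLP}, there is a distributive $(\vee,0,1)$-semilattice~$S$ not isomorphic to $\Conc L$ for any lattice~$L$.
Every distributive $(\vee,0)$-semilattice is a directed colimit of finite Boolean semilattices with $(\vee,0)$-homomorphisms \cite[Theorem~6.6]{GoWe}.
Write~$S$ in that way.
Passing to the principal ideals generated by the images of one preimage of~$1$, we may assume that the transition maps preserve~$1$.
Every directed poset~$I$ receives an isotone cofinal map from~$[I]^{<\go}$, so we may assume that the diagram~$\vec{S}$ is indexed by~$[I]^{<\go}$.

Consider the test given by $\Psi=\Conc$ on lattices and by~$\Theta_\vee$.
If~$\vec{S}$ passed it, taking colimits would give a cover $\Conc L\to S$, whence $S\cong\Conc(L/\vartheta)$.
So~$\vec{S}$ fails the test.

Let~$\cA$ be the category of unital regular rings and let $\Phi=\Idc$.
This functor preserves finite products and directed colimits.
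Let~$R$ be the endomorphism ring of a vector space of dimension~$\aleph_0$, modulo the ideal of finite rank maps.
Then~$R$ is regular, $\mathrm{M}_k(R)\cong R$ for all $k\geq1$, and each nonzero $a\in R$ satisfies $xay=1$ for some $x,y$.
By the last property, supports identify $\Idc(R^J)$ with the powerset of~$J$, for every set~$J$.
Hence~$\Phi$ preserves all products of powers of~$R$.

Let $f\colon\Pow(m)\to\Pow(n)$ be a $(\vee,0,1)$-homomorphism.
For $j<n$, the set $J_j=\setm{i<m}{j\in f(\set{i})}$ is nonempty.
Map $(a_i)_{i<m}$ to the diagonal matrix with entries~$a_i$, for $i\in J_j$, and then to~$R$ by an isomorphism.
These maps are the components of a unital homomorphism $R^m\to R^n$ inducing~$f$.
Thus $\vec{S}\cong\Phi\vec{D}$ for a non-commutative diagram~$\vec{D}$ of finite powers of~$R$, where $\vec{D}(p,q)$ consists of all unital homomorphisms inducing~$\gs_p^q$.

By Lemma~\ref{L:NC2Ch} and Theorem~\ref{T:Main}(b), $(\rng\Phi,\rng\Psi)$ is anti-elementary.
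Finally, for $A\in\cA$ the lattice~$\LL(A)$ is complemented and modular, and $\Idc A\cong\Conc\LL(A)$ by~\cite{URP}.
\end{proof}

\section{Locally matricial algebras}

A unital algebra over a field~$\Bbbk$ is \emph{locally matricial} if each finite subset lies in a unital subalgebra that is a finite product of full matrix algebras over~$\Bbbk$.
These algebras form a category~$\cA_\Bbbk$ closed under finite products and directed colimits.
Let~$\rV(R)$ be the monoid of Murray--von~Neumann classes of idempotent matrices over a ring~$R$.
Both~$\Idc$ and~$\rV$ preserve finite products and directed colimits on~$\cA_\Bbbk$.

\begin{theorem}\label{T:LocMat}
Let~$\cC$ be a class of rings containing~$\cA_\Bbbk$.
Then the class of all isomorphic copies of $\Idc R$, for $R\in\cC$, is anti-elementary.
If the members of~$\cC$ are regular, the same holds for~$\rV$.
\end{theorem}

\begin{proof}
We use the cube~$\vec{R}_\Bbbk$ of \cite[\S~13]{NonElt}.
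Its vertices are $R_\es=\Bbbk$, $R_i=R_{ij}=\Bbbk^2$, and $R_{123}=\mathrm{M}_2(\Bbbk)$.
The maps $R_{ij}\to R_{123}$ are the embedding as diagonal matrices.
The maps $R_i\to R_{ij}$ are identities, except that $R_2\to R_{12}$ exchanges the coordinates.
The two composites $R_2\to R_{123}$ are conjugate, so $\Idc\vec{R}_\Bbbk$ and $\rV\vec{R}_\Bbbk$ commute.
By Lemma~\ref{L:NC2Ch} and Theorem~\ref{T:Main}(a), it suffices to find tests that they fail.

For~$\Idc$, take all rings and~$\Theta_\vee$.
Failure is a case of \cite[Lemma~13.13]{NonElt}; we recall the argument.
Let $\vec{\chi}\colon\Idc\vec{B}\to\Idc\vec{R}_\Bbbk$ be natural and consist of covers.
Write $\|x\|=\chi_p\seq{x}$ for $x\in B_p$, and let $\alpha,\beta$ be the atoms of $\Idc\Bbbk^2$.
Pick $u\in B_\es$ with $\|u\|\neq0$.
In~$B_i$ we have $\|u\|=\alpha\vee\beta$, so by weak distributivity $u=x_i+y_i$ with $\|x_i\|\leq\alpha$ and $\|y_i\|\leq\beta$.
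In~$B_{13}$, the value of $x_1-x_3=y_3-y_1$ is below~$\alpha$ and~$\beta$, so it is zero.
The same holds for $x_2-x_3$ in~$B_{23}$ and for $x_1-y_2$ in~$B_{12}$.
Hence $\|x_2-y_2\|=0$ in~$B_{123}$, thus also in~$B_2$.
So $\|u\|\leq\alpha$ in~$B_2$, a contradiction.

For~$\rV$, take the regular rings, and the formula $\theta(x;y_0,y_1)$ saying that $x=y_0+y_1$.
Projections of products of commutative monoids are covers.
Covers are pre-V-homomorphisms in the sense of \cite[\S~14]{NonElt}.
By \cite[Theorem~10.1]{VLift}, restated in \cite[Lemma~14.5]{NonElt}, no diagram~$\vec{B}$ of regular rings admits a natural transformation $\rV\vec{B}\to\rV\vec{R}_\Bbbk$ by surjective pre-V-homomorphisms.
\end{proof}

\section{Real spectra and semisimple MV-algebras}

Following~\cite{Ceva}, a distributive lattice with zero is \emph{Cevian} if it has a binary operation~$\sd$ satisfying
\begin{equation}\label{Eq:Cev}
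x\leq y\vee(x\sd y)\,,\quad(x\sd y)\wedge(y\sd x)=0\,,\quad
x\sd z\leq(x\sd y)\vee(y\sd z)\,.
\end{equation}
Denote the class of these lattices by~$\Cev$.
In this section~$\cS$ is the category of distributive lattices with zero.
The \emph{Cevian test} is given by $\Theta=\es$ and the forgetful functor from the variety defined by~\eqref{Eq:Cev}.

\subsection{Real spectra}
For a commutative unital ring~$R$, let~$\rK(R)$ be the lattice of compact open subsets of its real spectrum.
It is generated by the sets $\set{r>0}$, for $r\in R$, and a homomorphism~$f$ induces the map sending $\set{r>0}$ to $\set{f(r)>0}$.
The functor~$\rK$ preserves finite products and directed colimits (cf.~\cite[Ch.~13]{DST}).

\begin{theorem}\label{T:Real}
The pair $(\rng\rK,\Cev)$ is anti-elementary and $\rng\rK\subseteq\Cev$.
Hence the class of Stone duals of real spectra is anti-elementary.
\end{theorem}

\begin{proof}
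For the containment, view~$R$ as a ring of functions on its real spectrum, with values in the ordered residue fields.
Write each $U\in\rK(R)$ as $\bigcup_i\bigcap_j\set{r_{ij}>0}$ and set $g_U=0\vee\bigvee_i\bigwedge_jr_{ij}$, so that $U=\set{g_U>0}$.
The sets $U\sd V=\set{g_U>g_V}$ belong to~$\rK(R)$ and satisfy~\eqref{Eq:Cev}.

Order $\RR((t_1))((t_2))((t_3))((t_4))$ by giving a Laurent series, at each level, the sign of its lowest coefficient.
Let~$D_{123}$ be the real closure of that field, so $\rK(D_{123})=\set{0,1}$.
Set $D_\es=\RR$, $D_i=\RR[[x_i]]$, and $D_{ij}=\RR[[x_i,x_j]]$, with the inclusion maps.
Map the~$D_{ij}$ to~$D_{123}$ by the substitutions
\[
(x_1,x_2)\mapsto(t_1,t_2)\,,\qquad(x_2,x_3)\mapsto(t_2,t_3)\,,\qquad
(x_3,x_1)\mapsto(t_3,t_4)\,.
\]
These maps generate a non-commutative cube~$\vec{D}$.
Each composite $D_i\to D_{123}$ gives a nonzero series the sign of its lowest coefficient, so~$\rK\vec{D}$ commutes.
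By Lemma~\ref{L:NC2Ch} and Theorem~\ref{T:Main}(a), it suffices to show that~$\rK\vec{D}$ fails the Cevian test.

Suppose that $(\vec{B},\vec{\chi})$ witnesses the contrary, and pick $e_i\in B_i$ with $\chi_i(e_i)=\set{x_i>0}$.
Let $(i,j)$ be one of $(1,2)$, $(2,3)$, $(3,1)$.
Let~$\beta$ be the point of the real spectrum of~$D_{ij}$ obtained by setting $x_j=0$ and taking the sign of the lowest coefficient.
It lies in $\set{x_i>0}$ but not in $\set{x_j>0}$, so it lies in $\chi_{ij}(e_i\sd e_j)$.
The latter set thus contains a set $\set{f_1>0}\cap\dots\cap\set{f_m>0}$ with all~$f_k$ positive at~$\beta$.
Every series positive at~$\beta$ has a positive image in~$D_{123}$.
Hence $\chi_{123}(e_i\sd e_j)=1$, and so $\chi_{123}(e_j\sd e_i)=0$.
This contradicts $e_1\sd e_2\leq(e_1\sd e_3)\vee(e_3\sd e_2)$.
\end{proof}

\subsection{Archimedean $\ell$-groups with order-unit}
Under Mundici's equivalence, these $\ell$-groups correspond to the semisimple MV-algebras, and $\Idc G$ is the Stone dual of the spectrum.
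Here we use the freedom to lift one vertex differently along different chains.

\begin{theorem}\label{T:Arch}
Let~$\cC_0$ be the class of all isomorphic copies of $\Idc G$, for Archimedean $\ell$-groups~$G$ with order-unit.
Then $(\cC_0,\Cev)$ and~$\cC_0$ are anti-elementary.
\end{theorem}

\begin{proof}
We have $\cC_0\subseteq\Cev$ by \cite[Proposition~12.1]{NonElt}, so it suffices to treat the pair.

We start from the cube~$\vec{A}$ of~\cite{Ceva}.
Let~$A_{123}$ be the $\ell$-group of functions generated by the coordinates on the cone
\[
\Delta=\setm{(a,a',b,c)\in\RR^4}{0\leq a\leq a'\leq2a\,,\ b\geq0\,,\ c\geq0}\,.
\]
Set $(a_1,a_2,a_3)=(a,b,c)$, $A_\es=\set{0}$, and $A_i=\ZZ a_i$.
Let~$A_{12}$, $A_{13}$, $A_{23}$ be generated by $\set{a,b}$, $\set{a',c}$, $\set{b,c}$.
The edges of the cube are inclusions, except that $A_1\to A_{13}$ sends~$a$ to~$a'$.
Since $\seq{a}=\seq{a'}$, the diagram $\Idc\vec{A}$ commutes.
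Denote by $f_s^t\colon A_{\max s}\to A_{\max t}$ the arrows of the chain lifting given by Lemma~\ref{L:NC2Ch}.

Let~$Y_p$ be the countable set of kernels of $\ell$-homomorphisms $A_p\to\QQ$; the zero map gives $A_p\in Y_p$.
For $u,v\in A_p^+$,
\begin{equation}\label{Eq:Baker}
\seq{u}\subseteq\seq{v}\quad\Longleftrightarrow\quad
\text{every }y\in Y_p\text{ containing }v\text{ contains }u\,.
\end{equation}
This well-known fact holds because~$\Delta$ is a finite union of cones, each generated by finitely many rational points, on which~$u$ and~$v$ are linear.
For $f\in\vec{A}(p,q)$, the map $r_p^q\colon Y_q\to Y_p$, $y\mapsto f^{-1}[y]$, depends only on $\Idc f$.
So the~$r_p^q$ form an inverse system.

Write each~$Y_p$ as an increasing union of finite sets~$Y_{p,n}$, for $n\geq1$.
As the cube is finite, we can arrange that $r_p^q[Y_{q,n}]\subseteq Y_{p,n}$.
Set $X_p=\setm{(n,y)}{y\in Y_{p,n}}$, and denote again by $r_p^q\colon X_q\to X_p$ the induced finite-to-one maps.
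Write $=^*$ and $\subseteq^*$ for equality and inclusion up to finitely many points.
For $u\in A_p^+$ set $[u]=\setm{(n,y)\in X_p}{u\notin y}$.
Each $y\in Y_p$ lies in almost all~$Y_{p,n}$.
Hence~$[u]$ is never cofinite (take $y=A_p$), and by~\eqref{Eq:Baker},
\begin{equation}\label{Eq:Almost}
[u]\subseteq^*[v]\quad\Longleftrightarrow\quad\seq{u}\subseteq\seq{v}\,.
\end{equation}
Let~$S_p$ consist of the cofinite subsets of~$X_p$ and the subsets $U=^*[u]$, for $u\in A_p^+$.
Taking preimages under the~$r_p^q$ makes~$\vec{S}$ a commutative cube of lattices of sets.

\begin{claim}
$\vec{S}$ has a chain lifting by Archimedean $\ell$-groups with order-unit and unit-preserving $\ell$-homomorphisms.
\end{claim}

Two $\ell$-homomorphisms to~$\QQ$ with the same kernel differ by a positive rational factor.
So, by induction on~$\card t$ and rescaling at each step, we can choose for $t\in\Ch\Pow[3]$ and $y\in Y_{\max t}$ an $\ell$-homomorphism $h_{t,y}\colon A_{\max t}\to\QQ$ with kernel~$y$, in such a way that
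\begin{equation}\label{Eq:hty}
h_{t,y}\circ f_s^t=h_{s,r(y)}\quad\text{for }s\sqsubseteq t\,,\quad\text{where }r=r_{\max s}^{\max t}\,.
\end{equation}
Choose rationals $\varepsilon_n>0$ with $\varepsilon_nh_{t,y}(u)\leq1/n$ for all~$t$, all $y\in Y_{\max t,n}$, and each of the given generators~$u$ of~$A_{\max t}$.

Fix~$t$ and let $p=\max t$.
For $u\in A_p$ define $u^t\colon X_p\to\QQ$ by $u^t(n,y)=\varepsilon_nh_{t,y}(u)$.
The map $u\mapsto u^t$ is an $\ell$-homomorphism.
Each~$u^t$ tends to~$0$ along the cofinite filter, because this holds for the generators.
Set
\[
G_t=\setm{g\in\QQ^{X_p}}{g=^*k+u^t\text{ for some }k\in\ZZ\text{ and }u\in A_p}\,.
\]
Up to finitely many points, $(k+u^t)\vee0$ equals $k+u^t$, $(u\vee0)^t$, or~$0$, according as~$k$ is positive, zero, or negative.
So~$G_t$ is an $\ell$-group of bounded functions; it is Archimedean, with order-unit~$1$.

Let $g\in G_t^+$.
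Either $k>0$ and $\supp g$ is cofinite, or $g=^*u^t$ for some $u\geq0$ and $\supp g=^*[u]$.
Every member of~$S_p$ arises in this way.
Suppose that $g,g'\in G_t^+$ and $\supp g\subseteq\supp g'$.
For some integer~$m$, we have $g\leq mg'$ outside a finite set.
If $\supp g'$ is cofinite, this holds because~$g$ is bounded and~$g'$ has a positive limit; otherwise it follows from~\eqref{Eq:Almost}.
Increasing~$m$, we get $g\leq mg'$ everywhere.
Hence $\seq{g}\mapsto\supp g$ is an isomorphism $\Idc G_t\to S_p$.

By~\eqref{Eq:hty}, $u^s\circ r=(f_s^tu)^t$.
As~$r$ is finite-to-one, $g\mapsto g\circ r$ is a unit-preserving $\ell$-homomorphism $G_s\to G_t$, and $\supp(g\circ r)=r^{-1}[\supp g]$.
This proves Claim~1.

\begin{claim}
$\vec{S}$ fails the Cevian test.
\end{claim}

This is essentially \cite[Lemma~4.3]{Ceva}; we give a direct argument.
Suppose that $(\vec{B},\vec{\chi})$ witnesses the contrary, and pick $e_i\in B_i$ with $\chi_i(e_i)=[a_i]$.
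For $i\neq j$, the set $\chi_{ij}(e_j\sd e_i)$ contains $\chi_{ij}(e_j)\setminus\chi_{ij}(e_i)$, which is infinite by~\eqref{Eq:Almost}.
So $\chi_{ij}(e_i\sd e_j)$ is not cofinite, and $\chi_{ij}(e_i\sd e_j)=^*[u_{ij}]$ for some $u_{ij}\in A_{ij}^+$.
Let~$U_{ij}$ be the subset of~$\Delta$ where $u_{ij}>0$.
By~\eqref{Eq:Cev} in~$B_{123}$ and~\eqref{Eq:Almost}, for distinct $i,j,k$ we have
\[
\set{a_i>0}\subseteq\set{a_j>0}\cup U_{ij}\,,\qquad
U_{ij}\cap U_{ji}=\es\,,\qquad U_{ik}\subseteq U_{ij}\cup U_{jk}\,.
\]
Each~$u_{ij}$ is a continuous, positively homogeneous function of the two generators of~$A_{ij}$, which we list in alphabetical order.

The sets of all $\gamma\geq0$ with $u_{23}(1,\gamma)>0$, respectively $u_{32}(1,\gamma)>0$, are open and disjoint.
The first contains~$0$ and the second contains all large~$\gamma$.
By connectedness, some~$\gamma$ lies in neither.
The inclusions $U_{13}\subseteq U_{12}\cup U_{23}$ and $U_{12}\subseteq U_{13}\cup U_{32}$, at the point $(x,x',1,\gamma)$, give
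\[
u_{12}(x,1)>0\ \Longleftrightarrow\ u_{13}(x',\gamma)>0
\qquad\text{whenever }0<x\leq x'\leq2x\,.
\]
Applying this to $(x,x')$ and to $(x',x')$, we see that $u_{12}(x,1)>0$ holds either for all $x>0$ or for none.
But it holds for large~$x$, as $u_{12}(1,0)>0$, and it fails for small~$x$, as $u_{21}(0,1)>0$.
This proves Claim~2.

\smallskip
Now apply Theorem~\ref{T:Main}(a) to $\Phi=\Idc$ on the category of Abelian $\ell$-groups with order-unit, with~$\gl$ uncountable.
By Lemma~\ref{L:Boost}, $\gC(\gl)\cong\Idc G$, where~$G$ is the colimit of a $\gl$-indexed chain of bounded products of the~$G_t$.
A bounded product embeds into the cartesian product, so it is Archimedean.
Countably many inequalities $nx\leq y$ that hold in~$G$ already hold at one stage of the chain.
Hence~$G$ is Archimedean, and $\gC(\gl)\in\cC_0$.
\end{proof}

\section{Loose ends}

Proposition~\ref{P:SharpPow} uses a strongly compact cardinal and a poset of size~$\aleph_1$.
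We do not know whether there is such an example in ZFC, nor whether Theorem~\ref{T:Main}(a) extends to countable local semilattices.

For infinite diagrams, the cardinal $\gk=\beth_{\rho^+}$ of Lemma~\ref{L:CLL} is far above~$\gl$.
We do not know whether Theorems~\ref{T:Coord} and~\ref{T:CLP} have witnesses with $\gk=\gl^{+n}$ for some finite~$n$.

Finally, Theorem~\ref{T:Char} characterizes anti-elementarity, which is formally stronger than failure of closure under $\scL_{\infty\gl}$-equivalence for all~$\gl$.
We do not know whether the two properties coincide under the assumptions of that theorem.

\end{document}
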